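\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[bottom=3cm,top=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,framed,changepage}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newenvironment{stat}[1]{\begin{leftbar}\textbf{#1.}}{\end{leftbar}}

\title{\textbf{Uniqueness, smoothness and sharp asymptotics of multi-solitary waves for the one-dimensional Zakharov system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{adjustwidth}{80pt}{80pt}
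\small\textsc{Abstract.} Take a finite sum of solitary waves of the one-dimensional Zakharov system, with distinct speeds and arbitrary pulsations. We prove that exactly one finite energy solution converges to this sum as $t\to+\infty$. No rate of convergence is assumed. This solution is smooth, and we find its exact rate of convergence in every Sobolev space. The proof relies on local energy decay and on an almost conservation law for the wave action.
\end{adjustwidth}

\bigskip
We consider the Zakharov system \cite{Za}, a model for Langmuir waves in a plasma, in its first-order form
\begin{equation}\label{Z}
\left\{\begin{array}{l}\dd_tu=i\dd_x^2u-inu\\ \dd_tn=-\dd_xv\\ \dd_tv=-\dd_xn-\dd_x(|u|^2)\end{array}\right.
\end{equation}
on $\R\times\R$, with $u$ complex and $n,v$ real. For an integer $s\geqslant0$ let $\HH^s=H^{s+1}\times H^s\times H^s$, and let $\HH=\HH^0$. We use the following facts on the Cauchy problem \cite{SS,BC,GTV,MN}. Each datum in $\HH$ generates a global solution, which is unique in the class $\mathscr C^0(I,\HH)$ on any interval $I$ and depends continuously on the datum. Data in $\HH^s$ give solutions in $\mathscr C^0(\R,\HH^s)$. The mass, the energy and the momentum
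\[
M=\int|u|^2,\qquad E=\int\Big(|\dd_xu|^2+n|u|^2+\frac{n^2+v^2}2\Big),\qquad P=\int\big(\im(\bar u\dd_xu)+nv\big)
\]
are conserved.

Let $\phi_\omega(x)=\sqrt{2\omega}/\cosh(\sqrt\omega\,x)$. For $\omega_k>0$, $c_k\in(-1,1)$ and $\sigma_k,\gamma_k\in\R$, the system has the solitary wave $R_k$ given by
\begin{equation}\label{Rk}
R_k^u=\sqrt{1-c_k^2}\,\phi_{\omega_k}(y_k)\,e^{i(\frac{c_kx}2-\frac{c_k^2t}4+\omega_kt+\gamma_k)},\qquad R_k^n=-\phi_{\omega_k}^2(y_k),\qquad R_k^v=c_kR_k^n,
\end{equation}
where $y_k=x-c_kt-\sigma_k$. Rialland \cite[Theorem 1]{Ri}, following the constructions of \cite{Me,Ma,MM} for the NLS and gKdV equations, proved that for distinct speeds some solution converges to $\sum_kR_k$ in $\HH^1$, at some exponential rate. He left the uniqueness of this solution as an open problem, and expected it to be smooth. Our main result settles both points.

\begin{stat}{Theorem 1}
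Let $K\geqslant2$ and $-1<c_1<\dots<c_K<1$. For $1\leqslant k\leqslant K$, let $\omega_k>0$ and $\sigma_k,\gamma_k\in\R$, and set $R=\sum_kR_k$. Define
\[
\theta_*=\min_{1\leqslant k<K}\,(c_{k+1}-c_k)\min(\sqrt{\omega_k},\sqrt{\omega_{k+1}})\qquad\text{and}\qquad r(t)=t^\beta e^{-\theta_*t},
\]
where $\beta=\frac12$ if the minimum is attained at some $k$ with $\omega_k=\omega_{k+1}$, and $\beta=0$ otherwise.

Then \eqref{Z} has exactly one solution $U_*\in\mathscr C^0(\R,\HH)$ such that
\begin{equation}\label{conv}
\lim_{t\to+\infty}\|U_*(t)-R(t)\|_\HH=0.
\end{equation}
For every $s\geqslant0$, this solution belongs to $\mathscr C^\infty(\R,\HH^s)$, and there is $C_s>0$ such that, for $t$ large,
\begin{equation}\label{rate}
C_s^{-1}r(t)\leqslant\sup_{[t,t+1]}\|U_*-R\|_{\HH^s}\leqslant C_s\,r(t).
\end{equation}
\end{stat}

\textbf{Remarks.}
\begin{itemize}
\item Uniqueness without a rate is due to Martel \cite{Ma} for the subcritical and critical gKdV equations. His proof uses monotonicity formulas specific to those equations. For NLS, C\^ote and Friederich \cite{CF} proved smoothness, and uniqueness among solutions converging like $t^{-N}$ with $N$ large. Cao, Su and Zhang \cite{CSZ} reached any $N>2$ in the mass-critical case. For \eqref{Z} we know of no earlier uniqueness result, even in an exponential class.
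\item The speeds have to be distinct. Suppose that \eqref{conv} holds and that the waves $R_j$, $j\in J$, are those with speed $c$. Passing to the limit along times at which all their phases recur, we see that $\sum_JR_j$ solves \eqref{Z}. Up to the Galilean phase and the factor $\sqrt{1-c^2}$, its first component is $\sum_\omega e^{i\omega t}\Phi_\omega(x-ct)$. The last equation of \eqref{Z} gives $|\sum_\omega e^{i\omega t}\Phi_\omega|^2=\sum_J\phi_{\omega_j}^2(\cdot-\sigma_j)$. So only one of the analytic functions $\Phi_\omega$ is non-zero, and it solves $\Phi''=\omega\Phi-|\Phi|^2\Phi$. Integrating $|\Phi|^2$ gives $\sqrt\omega=\sum_J\sqrt{\omega_j}$, hence $|J|=1$.
\item The proof uses the fact that positions and phases are prescribed in \eqref{conv}. We do not classify the solutions which converge only modulo time-dependent translations and phases, and we do not address the stability of $U_*$.
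\end{itemize}

\textbf{Outline of the proof.} In section 1 we study a localized Weinstein functional, which gives uniqueness among exponentially converging solutions. In section 2 we construct $U_*$ and prove \eqref{rate}. These two sections follow the scheme of \cite{Ma,CF,Ri}.

The main task is to show that \eqref{conv} implies exponential convergence. After modulation (section 3), we prove a local decay estimate for the remainder in section 4, using a large-scale virial identity as in \cite{KMM} and a spectral lemma. In section 5 we observe that the energy of the remainder shifts the speeds and pulsations of the waves. Since positions and phases converge, the remainder must be $o(t^{-1/2})$. By a bilinear virial identity of Planchon and Vega \cite{PV}, this is just enough to neglect the quadratic nonlinearity. In section 6 we show that the wave action (Schr\"odinger mass plus squared $\dot H^{-1/2}$ norm of the acoustic part) is then almost conserved. Unlike the Weinstein functional, this quantity does not involve the parameters of the waves, so it needs no localization. It vanishes at infinity, and exponential decay follows.

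The spectral lemma is proved in the Appendix, to keep the paper self-contained. It combines a classical factorization (see \cite{CGNT}) with total positivity in Fourier space \cite{Ka}, a tool used for solitary waves by Albert \cite{Al}.

\textbf{Notation.} We use the unknown $U=(u,n_+,n_-)$, where $n_\pm=\frac12(n\pm v)$. Then \eqref{Z} reads
\[
\dd_tU=\cF(U):=\Big(i\dd_x^2u-inu,\ -\dd_x\big(n_++\tfrac12|u|^2\big),\ \dd_x\big(n_-+\tfrac12|u|^2\big)\Big).
\]
Remainders are written $z=(w,m_+,m_-)$, with $m=m_++m_-$. Other vectors are written $V=(V^u,V^+,V^-)$, with $V^n=V^++V^-$. We set
\[
\|z\|^2=\int\big(|\dd_xw|^2+|w|^2+m_+^2+m_-^2\big),
\]
and $\|z\|_{(t)}^2$ is the same integral over $|x|\leqslant t$. The norm of $\HH^s$ is $\|\cdot\|_s$, and $\langle f,g\rangle=\re\int f\bar g$. The times $t$ and $T$ are always large, and $o(\cdot)$ refers to the limit in which they tend to $+\infty$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on time. Differential identities are derived for smooth $U$; they extend to $\HH$, in integrated form, by continuous dependence.

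\section{Weinstein functional}

\subsection{One solitary wave}
Fix $(\omega,c)$ and let $\phi=\phi_\omega$, $\varphi=\sqrt{1-c^2}\,\phi$, $\nu=\omega+\frac{c^2}4$ and $d_\pm=\pm1-c$. The wave with position $X$ and phase $\Theta$ is
\[
Q=Q[\omega,c,X,\Theta]=\Big(e^{i(\Theta+cy/2)}\varphi(y),\ -\frac{\varphi^2(y)}{2|d_+|},\ -\frac{\varphi^2(y)}{2|d_-|}\Big),\qquad y=x-X.
\]
It satisfies $\cF(Q)=-c\dd_xQ+\nu\dd_\Theta Q$ and is a critical point of $E+\nu M-cP$. With $\nu_k=\omega_k+c_k^2/4$, we have $R_k=Q[\omega_k,c_k,c_kt+\sigma_k,\nu_kt+\gamma_k+c_k\sigma_k/2]$.

The expression of $z$ \emph{in the frame of $Q$} is
\[
Z=(\eta,N_+,N_-)(y)=\big(e^{-i(\Theta+cy/2)}w,\ m_+,\ m_-\big)(X+y),\qquad\eta=a+ib,\quad N=N_++N_-.
\]
Let $L=-\dd_y^2+\omega-\phi^2$, so that $L\varphi=0$ and $L\varphi'=(\phi^2)'\varphi$. The linearized operator and the linearized energy are
\begin{align*}
\cA Z&=\big(-i(L\eta+\varphi N),\ -\dd_y(d_+N_++\varphi a),\ -\dd_y(d_-N_--\varphi a)\big),\\
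H(Z)&=\langle L\eta,\eta\rangle+2\langle\varphi a,N\rangle+\sum_\pm|d_\pm|\,\|N_\pm\|_{L^2}^2\\
&=\langle(L-2\phi^2)a,a\rangle+\langle Lb,b\rangle+\sum_\pm|d_\pm|\,\Big\|N_\pm+\frac{\varphi a}{|d_\pm|}\Big\|_{L^2}^2.
\end{align*}
The vectors $Y_1=\big(\varphi',-\frac{\varphi\varphi'}{|d_+|},-\frac{\varphi\varphi'}{|d_-|}\big)$ and $Y_2=(i\varphi,0,0)$ lie in the kernels of $\cA$ and $H$. Define $\ell=(\ell_1,\dots,\ell_4)$ by
\[
\ell_1(Z)=\int a\varphi,\quad\ell_2(Z)=2\int b\varphi'+\sum_\pm\frac1{d_\pm}\int N_\pm\varphi^2,\quad\ell_3(Z)=\int a\varphi',\quad\ell_4(Z)=\int b\varphi.
\]
Then $dM(Q)z=2\ell_1(Z)$ and $dP(Q)z=c\ell_1(Z)-\ell_2(Z)$. Both $\ell_1$ and $\ell_2$ vanish on $Y_1$, on $Y_2$ and on the range of $\cA$. By \cite{We}, $L-2\phi^2$ is $H^1$-coercive on $\{\phi,\phi'\}^\perp$ and $L$ is $H^1$-coercive on $\{\phi\}^\perp$. Therefore
\begin{equation}\label{coer}
\|Z\|^2\lesssim H(Z)+C\big(\ell_1(Z)^2+\ell_3(Z)^2+\ell_4(Z)^2\big).
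\end{equation}

\subsection{Several solitary waves}
Let $V(t)$ be a curve of class $\mathscr C^1$ in every $\HH^s$, let $\Psi=\cF(V)-\dd_tV$, and let $U=V+z$ be a solution. Then
\begin{equation}\label{eqz}
\begin{split}
&i\dd_tw+\dd_x^2w=mw+G,\qquad G=V^nw+V^um+i\Psi^u,\\
&(\dd_t\pm\dd_x)m_\pm=\mp\dd_x\big(\re(\bar V^uw)+\tfrac12|w|^2\big)+\Psi^\pm.
\end{split}
\end{equation}
If $i\dd_tf+\dd_x^2f=h$ and $j[f]=\im(\bar f\dd_xf)$, we have the local laws
\begin{equation}\label{loc}
\dd_t|f|^2+2\dd_xj[f]=2\im(\bar fh),\qquad\dd_tj[f]+\dd_x\big(2|\dd_xf|^2-\tfrac12\dd_x^2|f|^2+\re(\bar fh)\big)=2\re(h\,\dd_x\bar f).
\end{equation}
Hence the momentum density $\mathsf p=j[w]+m_+^2-m_-^2$ satisfies
\begin{equation}\label{mom}
\begin{split}
\dd_t\mathsf p&+\dd_x\Big(2|\dd_xw|^2-\tfrac12\dd_x^2|w|^2+m_+^2+m_-^2+m|w|^2+m\re(\bar V^uw)-\im(\bar w\Psi^u)\Big)\\
&=-|w|^2\dd_xV^n-2m\re(\bar w\dd_xV^u)-2\im(\Psi^u\dd_x\bar w)+2m_+\Psi^+-2m_-\Psi^-.
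\end{split}
\end{equation}
Take smooth functions $\chi_k$ with $\sum_k\chi_k^2=1$, $\chi_k=1$ near $c_k$, and $\chi_k'$ supported in $[-1,1]$. They are always evaluated at $x/t$. Set $\mathbf c=\sum_kc_k\chi_k^2$, $\boldsymbol\nu=\sum_k\nu_k\chi_k^2$ and
\[
\cG=\int\Big(|\dd_xw|^2+(V^n+m)|w|^2+2m\re(\bar V^uw)+m_+^2+m_-^2\Big)+\int\big(\boldsymbol\nu|w|^2-\mathbf c\,\mathsf p\big).
\]
Throughout the paper, $Z_k=(\eta_k,N_{k,+},N_{k,-})$ is the expression of $z$ in the frame of $R_k(t)$. When applied to $Z_k$, the objects of section 1.1 are those attached to $(\omega_k,c_k)$. Let $Z_k^\perp$ be the element of $\chi_kZ_k+\mathrm{span}(Y_1,Y_2)$ on which $\ell_3$ and $\ell_4$ vanish.

\begin{stat}{Lemma 1}
Assume that $\|V-R\|_{L^\infty}+\|z\|=o(1)$. Then, with $d\cG$ the differential in $z$,
\begin{equation}\label{dG}
\cG'=\int|w|^2(\dd_t+\mathbf c\dd_x)V^n+2\int m\re\big(\bar w(\dd_t+\mathbf c\dd_x-i\boldsymbol\nu)V^u\big)+d\cG(z)\Psi+O\big(t^{-1}\|z\|_{(t)}^2\big).
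\end{equation}
Moreover,
\begin{equation}\label{coerG}
\sum_k\|Z_k^\perp\|^2\lesssim\cG+C\sum_k\ell_1(Z_k)^2+o(\|z\|^2),\qquad\|z\|\lesssim\sum_k\big(\|Z_k^\perp\|+|\ell_3(Z_k)|+|\ell_4(Z_k)|\big).
\end{equation}
\end{stat}

\begin{proof}
The first integral in $\cG$ is the Hamiltonian of \eqref{eqz} for $\Psi=0$, so it varies only through $\dd_tV$ and $\Psi$. The second one is differentiated with \eqref{loc} and \eqref{mom}. The terms without $\Psi$ which contain a derivative of $\mathbf c$ or $\boldsymbol\nu$ form the remainder in \eqref{dG}.

Since $\sum_k\chi_k^2=1$ and $\dd_x\chi_k=O(1/t)$, we have $\cG=\sum_kH(\chi_kZ_k)+o(\|z\|^2)$. Also $H(\chi_kZ_k)=H(Z_k^\perp)$ and $\ell(\chi_kZ_k)=\ell(Z_k)+o(\|z\|)$. So \eqref{coerG} follows from \eqref{coer}.
\end{proof}

\begin{stat}{Proposition 1}
Let $\mathsf e(t)=t^{\beta_0}e^{-\theta_0t}$ with $\beta_0\geqslant0$ and $\theta_0>0$. Assume that $\|V-R\|_2+\|\dd_t(V-R)\|_1\lesssim1/t$. There exist $T_0$ and $C_0$ such that, if $T_0\leqslant T<T'\leqslant+\infty$, $\|z\|\leqslant1/t$ on $[T,T')$, $z(t)\to0$ as $t\to T'$, and $D=\sup_{[T,T')}\|z\|/\mathsf e$ is finite, then
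\[
D\leqslant C_0B,\qquad\text{where }B=\sup_{[T,T')}\|\Psi\|/\mathsf e.
\]
\end{stat}

\begin{proof}
By \eqref{dG}, $|\cG'|\lesssim t^{-1}\|z\|^2+\|z\|\|\Psi\|$, so that $|\cG|\lesssim(T^{-1}D^2+DB)\mathsf e^2$. By \eqref{eqz},
\[
\frac d{dt}\ell(Z_k)=\ell(\cA Z_k^\perp)+o(\|z\|)+O(\|\Psi\|).
\]
As $\ell_1\circ\cA=0$, this gives $|\ell_1(Z_k)|\lesssim(o(1)D+B)\mathsf e$. Then \eqref{coerG} yields $\|Z_k^\perp\|\lesssim(o(1)D+B+\sqrt{DB})\mathsf e$. Integrating the equations for $\ell_3(Z_k)$ and $\ell_4(Z_k)$ gives the same bound for them. Thus $D\lesssim o(1)D+B+\sqrt{DB}$, where $o(1)$ is uniform as $T\to+\infty$.
\end{proof}

\section{Construction and exact rate}

In this section $V=R$, so that $\Psi^u=-i\sum_{j\neq k}R_j^uR_k^n$ and $\Psi^\pm=\mp\frac12\dd_x\sum_{j\neq k}R_j^u\bar R_k^u$.

\begin{stat}{Lemma 2}
For every $s$, $\|\Psi\|_s+\|\dd_t\Psi\|_s\lesssim r$. Moreover $\|\Psi\|_{L^2}\gtrsim r$.
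\end{stat}

\begin{proof}
Let $\theta_{jk}=|c_j-c_k|\min(\sqrt{\omega_j},\sqrt{\omega_k})$. If $|j-k|\geqslant2$, then $\theta_{jk}>\theta_*$: compare with the adjacent pair between $j$ and $k$ which contains the index of smaller pulsation. All derivatives of $\Psi$ are $O(\sum_{j\ne k}|R_j^uR_k^u|)$. The $L^2$ norm of $R_j^uR_k^u$ is $O(e^{-\theta_{jk}t})$ if $\omega_j\neq\omega_k$, and $O(t^{1/2}e^{-\theta_{jk}t})$ otherwise. This proves the upper bound.

If $\beta=0$, choose $j,k$ with $\theta_{jk}=\theta_*$ and $\omega_j<\omega_k$. On $|y_k|\leqslant1$ we have $\Psi^u=-iR_k^n\sum_{l=k\pm1}R_l^u+o(r)$. In this region $R_l^u$ is asymptotic to a multiple of $e^{(\pm\sqrt{\omega_l}+ic_l/2)y_k}$. The coefficient is $O(r)$, and it is of exact order $r$ for $l=j$. These two exponentials are linearly independent, so $\|\Psi^u\|_{L^2}\gtrsim r$.

If $\beta=\frac12$, choose $k$ with $\theta_{k,k+1}=\theta_*$ and $\omega_k=\omega_{k+1}$. On the middle third of $[c_kt,c_{k+1}t]$ all other pairs contribute $o(e^{-\theta_*t})$, and
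\[
\Psi^+=Ce^{-\theta_*t}\Big(\sin\big(\tfrac12(c_{k+1}-c_k)x+\gamma(t)\big)+o(1)\Big)
\]
for some $C\neq0$ and some phase $\gamma(t)$. Hence $\|\Psi^+\|_{L^2}\gtrsim t^{1/2}e^{-\theta_*t}$.
\end{proof}

\subsection{Modified energies}
Let $T'$ be large and let $U=R+z$ be the solution with $z(T')=0$. It is smooth.

\begin{stat}{Lemma 3}
For every $s\geqslant0$ there exist $T_s$ and $C_s$, independent of $T'$, such that $\|z\|_s\leqslant C_sr$ on $[T_s,T']$.
\end{stat}

\begin{proof}
For $s=0$, use Proposition 1, Lemma 2 and a continuity argument on the condition $\|z\|\leqslant1/t$. Let $s\geqslant1$ and assume the result for $s-1$. We work on an interval $[T,T']$, $T\geqslant T_{s-1}$, on which $\|z\|_s\leqslant r^{2/3}$. The functions $W=\dd_x^sw$ and $M_\pm=\dd_x^sm_\pm$ satisfy
\[
i\dd_tW+\dd_x^2W=nW+u(M_++M_-)+G_0,\qquad(\dd_t\pm\dd_x)M_\pm=\mp\dd_x\re(\bar uW)+G_\pm.
\]
By Leibniz's rule, $G_0$ involves derivatives of $z$ of order at most $s-1$, and $G_\pm$ involves only derivatives of $w$, of order at most $s$. Using \eqref{eqz} and Lemma 2, we get
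\[
\|W\|_{L^2}+\|G_0\|_{L^2}+\|G_\pm\|_{L^2}\lesssim r,\qquad\|\dd_tG_0\|_{L^2}+\|\dd_tz\|_{L^2}\lesssim\|z\|_s+r.
\]
Define
\[
\mathcal E=\int\Big(|\dd_xW|^2+M_+^2+M_-^2+n|W|^2+2\re\big((u(M_++M_-)+G_0)\bar W\big)\Big).
\]
Then $\|z\|_s^2\lesssim|\mathcal E|+r^2$. In $\mathcal E'$, the terms containing $\dd_tW$ add up to $2\langle i\dd_tW,\dd_tW\rangle=0$. There remains
\[
\mathcal E'=2\sum_\pm\int\big(M_\pm+\re(\bar uW)\big)G_\pm+\int|W|^2\dd_tn+2\big\langle(M_++M_-)\dd_tu+\dd_tG_0,W\big\rangle.
\]
So $|\mathcal E'|\lesssim r(\|z\|_s+r)+\|z\|_s^3\lesssim r(\|z\|_s+r)$. Integrating from $T'$, we find that $D=\sup_{[T,T']}\|z\|_s/r$ satisfies $D^2\lesssim D+1$. For $T$ large this improves the assumption $\|z\|_s\leqslant r^{2/3}$, and we conclude by continuity.
\end{proof}

\subsection{Compactness argument and lower bound}
Let $T'\to+\infty$. By Lemma 3, the equation and Ascoli's theorem, a subsequence of the functions $z$ converges locally uniformly on $[T_3,+\infty)\times\R$. The limit $z_*$ is Lipschitz in time with values in $\HH$, and $U_*=R+z_*$ solves \eqref{Z}. By weak convergence, $\|z_*\|_s\leqslant C_sr$ for $t\geqslant T_s$. By persistence of regularity, $U_*\in\mathscr C^\infty(\R,\HH^s)$ for all $s$.

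The equation also gives $\|\dd_t^2z_*\|_{L^2}\lesssim r$. Let $\mu=\sup_{[t,t+1]}\|z_*\|\lesssim r(t)$. Interpolation in $t$ and in $x$ yields $\|\dd_tz_*(t)\|_{L^2}+\|z_*(t)\|_1\lesssim\sqrt{\mu\,r(t)}$. Since $\Psi=\dd_tz_*-\cF(R+z_*)+\cF(R)$, Lemma 2 gives $r(t)\lesssim\sqrt{\mu\,r(t)}$. This proves \eqref{rate}.

\section{Modulation}

\textbf{In sections 3 to 6}, $U$ is any solution such that $\|U-R\|\to0$. Set
\[
\alpha=\tfrac15\min_k\sqrt{\omega_k},\qquad\theta=\tfrac\alpha2\min_k(c_{k+1}-c_k),\qquad\rho(y)=e^{-\alpha|y|},\qquad\rho_*=\sum_k\rho(y_k).
\]
Then $\theta<\theta_*$, and $\rho(y_j)\rho(y_k)\lesssim e^{-2\theta t}$ for $j\neq k$. For parameters close to those of $R_k$, the wave $Q$ and its derivatives, in $x$ or in the parameters, are $O(\rho(y_k)^4)$.

\begin{stat}{Proposition 2}
For $t$ large there exist waves $Q_k=Q[\tilde\omega_k,\tilde c_k,X_k,\Theta_k]$, whose parameters are $\mathscr C^1$ functions of $t$ and differ by $o(1)$ from those of $R_k$, with the following properties. Set $V=\sum_kQ_k$ and $z=U-V$. Then $\|z\|\to0$, and $\ell$ vanishes on $z$ in the frame and with the parameters of each $Q_k$. Set also
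\[
\cN=\|\rho_*z\|+e^{-\theta t},\qquad\tilde\nu_k=\tilde\omega_k+\tfrac14\tilde c_k^2,\qquad p_k=\dot X_k-\tilde c_k,\qquad q_k=\tfrac12\tilde c_kp_k-\dot\Theta_k+\tilde\nu_k.
\]
Then
\begin{gather}
|\dot{\tilde\omega}_k|+|\dot{\tilde c}_k|\lesssim\cN^2,\qquad|p_k|\lesssim\|\rho_*w\|_{L^2}+\cN^2,\qquad|q_k|\lesssim\cN,\label{mod}\\
\Psi=\sum_k\big(p_k\tilde Y_{1,k}+q_k\tilde Y_{2,k}\big)+O(\cN^2\rho_*^3).\label{Psi}
\end{gather}
Here $\tilde Y_{j,k}$ is the vector whose expression in the frame of $Q_k$ is $Y_j$, and \eqref{Psi} may be differentiated in $x$. Finally, in the fixed frame of $R_k$,
\begin{equation}\label{eqZ}
\dd_tZ_k=\cA Z_k+p_kY_1+q_kY_2+F_k,\qquad\|\rho F_k\|_{L^2}=o(\cN),\qquad|\ell(Z_k)|=o(\|\rho_*z\|).
\end{equation}
\end{stat}

\begin{proof}
We have $M(Q)=4(1-c^2)\sqrt\omega$ and $P(Q)=\frac c2M(Q)+\frac{16}3c\,\omega^{3/2}$. Hence
\[
\det\frac{\dd(M,P)}{\dd(\omega,c)}=4(1-c^2)^2+\tfrac{32}3(1-c^2)\omega+64c^2\omega>0.
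\]
So $(\ell_1,\ell_2)$ is invertible on $\mathrm{span}(\dd_\omega Q,\dd_cQ)$. It vanishes on $\mathrm{span}(Y_1,Y_2)$, on which $(\ell_3,\ell_4)$ is diagonal and invertible. Different waves interact only at order $e^{-2\theta t}$, so the implicit function theorem provides the parameters. They are $\mathscr C^1$ because $U$ is $\mathscr C^1$ with values in $H^{-1}$. A direct computation gives
\[
\Psi=\sum_k\big(p_k\tilde Y_{1,k}+q_k\tilde Y_{2,k}-\dot{\tilde\omega}_k\dd_\omega Q_k-\dot{\tilde c}_k\dd_cQ_k\big)+O(e^{-2\theta t}\rho_*^3).
\]
Let $\mathrm{Mod}=\sum_k(|p_k|+|q_k|+|\dot{\tilde\omega}_k|+|\dot{\tilde c}_k|)$. Differentiating the orthogonality relations, we find in the frame of $Q_k$
\[
\ell\big(\cA Z+p_kY_1+q_kY_2-\dot{\tilde\omega}_k\dd_\omega Q-\dot{\tilde c}_k\dd_cQ\big)=O(\cN^2+\cN\,\mathrm{Mod}).
\]
This first gives $\mathrm{Mod}\lesssim\cN$. Then \eqref{mod} follows from $\ell_1\circ\cA=\ell_2\circ\cA=0$ and $\ell_3(\cA Z)=\int bL\varphi'$, and \eqref{Psi} is a consequence. Lastly, \eqref{eqZ} follows from \eqref{eqz}, because $\|w\|_{L^\infty}\to0$ and the parameters of $Q_k$ and $R_k$ differ by $o(1)$.
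\end{proof}

We measure the remainder with
\[
\varepsilon(t)=\|z(t)\|+e^{-\theta t}\qquad\text{and}\qquad\mu=\mu(T)=\sup_{[T,2T]}\varepsilon.
\]

\section{Control of local quantities}

\subsection{A stationary estimate}
In this subsection we fix $(\omega,c)=(\omega_k,c_k)$ and allow the four components of $Z=(a,b,N_+,N_-)$ to be complex. The equation $i\lambda Z=\cA Z+pY_1+qY_2$ then means
\begin{equation}\label{stat}
i\lambda a=Lb+p\varphi',\qquad i\lambda b=-La-\varphi N+q\varphi,\qquad i\lambda N_\pm=-\dd_y\Big(d_\pm N_\pm\pm\varphi a+\frac{p\varphi^2}{2|d_\pm|}\Big).
\end{equation}

\begin{stat}{Lemma 4}
Let $\lambda\in\R$ and let $(Z,p,q)$ solve \eqref{stat}, with $\rho a,\rho b,N_\pm\in L^2$ and $\ell(Z)=0$. If $\lambda\neq0$, assume also that $a',b'\in L^2$. Then $Z=0$ and $p=q=0$.
\end{stat}

The proof is in the Appendix. For $A\geqslant2/\alpha$, set $\zeta=e^{-|y|/A}$ and
\[
\cD_A(Z)^2=\int\Big(|(\zeta a)'|^2+|(\zeta b)'|^2+\zeta^2|N_+|^2+\zeta^2|N_-|^2\Big).
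\]
Uniformly in $A$, we have
\begin{equation}\label{DA}
\|\rho Z\|\lesssim\cD_A(Z)+\|\rho(a,b)\|_{L^2}.
\end{equation}

\begin{stat}{Lemma 5}
Let $\kappa>0$. If $A$ is large enough, then for all $\lambda\in\R$, $p,q\in\mathbb C$ and $Z$ of finite energy, the function $F=i\lambda Z-\cA Z-pY_1-qY_2$ satisfies
\[
\|\rho(a,b)\|_{L^2}\leqslant\kappa\big(\cD_A(Z)+|p|+|q|\big)+A\big(\|\rho F\|_{L^2}+|\ell(Z)|\big).
\]
\end{stat}

\begin{proof}
Otherwise there is a sequence of counterexamples with $A\to\infty$ and $\|\rho(a,b)\|_{L^2}=1$. Along it, $\cD_A(Z)+|p|+|q|\leqslant1/\kappa$, while $\rho F\to0$ in $L^2$ and $\ell(Z)\to0$. Pairing the first two equations with $\rho^2\bar a$ and $\rho^2\bar b$, and using \eqref{DA}, we see that $\lambda$ stays bounded. Moreover $\zeta(|a|+|b|)\lesssim1+|y|^{1/2}$. So a subsequence converges weakly, with $(a,b)$ converging locally uniformly and $\rho(a,b)$ converging strongly in $L^2$. The limit is a non-zero solution of \eqref{stat} with $a',b',N_\pm\in L^2$ and $\ell(Z)=0$. This contradicts Lemma 4.
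\end{proof}

\subsection{Local decay}

\begin{stat}{Proposition 3}
For $T$ large, $\displaystyle\int_T^{2T}\cN^2\,dt\lesssim\mu(T)^2$.
\end{stat}

\begin{proof}
\emph{(Virial estimate.)} In this proof $T$ is large depending on $A$, and only the constants written $C_A$ depend on $A$. Take a smooth function $0\leqslant\chi\leqslant1$, equal to $1$ near $0$ and supported in $|y|\leqslant\frac12\min_k(c_{k+1}-c_k)$. Set
\[
\Phi(y)=\chi(y/T)\int_0^y\zeta^2,\qquad I_k=\int\Phi(y_k)\big(\mathsf p-\tfrac{c_k}2|w|^2\big).
\]
Then $|I_k|\leqslant C_A\mu^2$ on $[T,2T]$. The derivatives $\Phi'$ and $\Phi''$ differ from $\zeta^2$ and $(\zeta^2)'$ by at most $C_A/T$. Dropping the index $k$ from the components of $Z_k$, we deduce from \eqref{loc} and \eqref{mom} that
\[
I_k'=\int\zeta^2\Big(2|\dd_y\eta|^2+\sum_\pm|d_\pm|N_\pm^2+N|\eta|^2\Big)+\int\zeta\zeta'\dd_y|\eta|^2+\mathrm{Loc}+O(C_AT^{-1}\mu^2),
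\]
where $\mathrm{Loc}$ gathers the terms containing $V$ or $\Psi$.

We have $|\Phi|\leqslant|y|$ and $|\Phi'|\leqslant2$, and the other waves are exponentially small on the support of $\Phi$. In $\mathrm{Loc}$, each term containing $V$ has a factor $w$ without derivative. After an integration by parts, so do the terms containing $q_k$. By \eqref{mod} and \eqref{Psi}, it follows that $|\mathrm{Loc}|\lesssim\|\rho_*w\|_{L^2}\cN+o(\cN^2)$. Next,
\[
\int\big(2\zeta^2|\dd_y\eta|^2+\zeta\zeta'\dd_y|\eta|^2\big)=2\int|\dd_y(\zeta\eta)|^2-\frac2A|\eta(0)|^2,\qquad|\eta(0)|^2\lesssim\|\rho_*w\|_{L^2}\cN.
\]
For the cubic term we argue as in \cite{KMM}. Integrating $e^{2|y|/A}|\zeta\eta|^4=\zeta^2|\eta|^4$ by parts on each half-line gives
\[
\Big(\int\zeta^2|\eta|^4\Big)^{1/2}\leqslant2A\|\eta\|_{L^\infty}\|\dd_y(\zeta\eta)\|_{L^2}.
\]
Hence $\int\zeta^2N|\eta|^2=o(\cD_A(Z_k)^2)$. We sum over $k$, integrate in time and use \eqref{DA}:
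\begin{equation}\label{vir}
\mathcal I:=\int_T^{2T}\Big(\cN^2+\sum_k\cD_A(Z_k)^2\Big)dt\leqslant C_A\mu^2+C\int_T^{2T}\|\rho_*w\|_{L^2}^2\,dt.
\end{equation}

\emph{(Fourier transform in time.)} Multiply \eqref{eqZ} by a $1$-Lipschitz function of $t$, supported in $[T,2T]$ and equal to $1$ on $[T+1,2T-1]$. Take the Fourier transform in $t$ of the four real components, apply Lemma 5 at each frequency, and use Plancherel's theorem and \eqref{mod}. For $A$ large depending on $\kappa$, we obtain
\[
\int_T^{2T}\|\rho_*w\|_{L^2}^2\,dt\leqslant C_A\mu^2+\big(C\kappa^2+C_A\,o(1)\big)\mathcal I.
\]
We insert this in \eqref{vir} and choose $\kappa$ small, then $A$ large, then $T$ large.
\end{proof}

\begin{stat}{Corollary 1}
For $t$ and $T$ large, $\cG$ is comparable to $\|z\|^2$, and
\[
|\cG'|\lesssim t^{-1}\|z\|_{(t)}^2+o(\cN^2),\qquad\mu(T)\lesssim\inf_{[T,2T]}\|z\|+e^{-\theta T}.
\]
\end{stat}

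\begin{proof}
The first claim follows from \eqref{coerG} and \eqref{eqZ}. In the two integrals of \eqref{dG}, the coefficients are $o(1)\rho_*^2$. Since $Y_1$ and $Y_2$ lie in the kernel of $H$, we have $d\cG(z)\tilde Y_{j,k}=o(\cN)$, so that $d\cG(z)\Psi=o(\cN^2)$. This proves the bound on $\cG'$. Gronwall's lemma and Proposition 3 then give $\cG(t)\lesssim\cG(t')+o(\mu^2)$ for all $t,t'\in[T,2T]$.
\end{proof}

\section{A first rate of convergence}

\subsection{Control by the positions and phases}
Fix $\vartheta\in\mathscr C_c^\infty(1,2)$, non-negative and of integral $1$, and write $[f]=\frac1T\int\vartheta(t/T)f(t)\,dt$.

\begin{stat}{Lemma 6}
We have $\mu(T)^2\lesssim o(1/T)+\sum_k\big(|[p_k]|+|[q_k]|\big)$. In particular, $\mu(T)\lesssim T^{-1/2}$.
\end{stat}

\begin{proof}
Let $\Delta=(\tilde c_k-c_k,\tilde\nu_k-\nu_k)_k$. By conservation, $(E+M)(U)=\sum_k(E+M)(R_k)$. The orthogonality relations give $dM(Q_k)z=dP(Q_k)z=0$, hence also $dE(Q_k)z=0$. Therefore
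\[
(E+M)(U)=\sum_k(E+M)(Q_k)+\|z\|^2+O(\cN^2+\|z\|^3).
\]
So $\|z\|^2$ equals a fixed linear function of $\Delta$, up to $O(|\Delta|^2+\cN^2+\|z\|^3)$. By \eqref{mod} and Proposition 3, $\Delta=[\Delta]+O(\mu^2)$ on $[T,2T]$, and $[\cN^2]\lesssim\mu^2/T$. We average and use Corollary 1. Since $\Delta\to0$, we get
\[
\mu^2\lesssim|[\Delta]|+e^{-2\theta T}.
\]
On the other hand,
\[
\tilde c_k-c_k=(\dot X_k-c_k)-p_k,\qquad\tilde\nu_k-\nu_k=(\dot\Theta_k-\nu_k)+q_k-\tfrac12c_kp_k+o(\cN).
\]
The functions $X_k-c_kt$ and $\Theta_k-\nu_kt$ converge, so the averages of their derivatives are $o(1/T)$. As $[\cN]\lesssim T^{-1/2}\mu\leqslant T^{-1}+\mu^2$, the first claim follows. It implies $\mu^2\lesssim T^{-1}+T^{-1/2}\mu$, which gives the second one.
\end{proof}

We may now define
\[
\delta=\delta(T)=\sup_{t\geqslant T}\,(t/T)^{1/2}\varepsilon(t)\lesssim T^{-1/2}.
\]
The function $T^{1/2}\delta(T)$ is non-increasing. Summing Proposition 3 over dyadic intervals gives
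\begin{equation}\label{LD}
\int_T^\infty\cN^2\,dt\lesssim\delta^2.
\end{equation}

\subsection{Control of the nonlinearity}

\begin{stat}{Lemma 7}
Uniformly in $h\in\R$, the quantity $B_h=\big\|\dd_x\big(w(\cdot+h)\bar w\big)\big\|_{L^2([T,2T]\times\R)}$ satisfies $B_h\lesssim\mu(T)^2$.
\end{stat}

\begin{proof}
Following \cite{PV}, let $w_1=w(\cdot+h)$, $w_2=w$ and
\[
I=\iint_{x>x'}\Big(j[w_1](x)\,|w_2(x')|^2-|w_1(x)|^2\,j[w_2](x')\Big)dx\,dx'=O(\mu^4).
\]
By \eqref{loc}, the free part of the equation contributes to $I'$ the amount
\[
\int\Big(2|w_2\dd_xw_1|^2+2|w_1\dd_xw_2|^2+\dd_x|w_1|^2\,\dd_x|w_2|^2-4j[w_1]j[w_2]\Big)=2\int|\dd_x(w_1\bar w_2)|^2.
\]
The source $G$ contributes $O(\mu^2\cN^2)$. The source $mw$ contributes at most a constant times
\[
\mu^2\|m\|_{L^2}\big\|\dd_x|w|^2\big\|_{L^2}+\|m\|_{L^2}\big\||w|^2\big\|_{L^4}^2\lesssim\mu^3\big\|\dd_x|w|^2\big\|_{L^2},
\]
by the inequality $\|f\|_{L^4}^2\lesssim\|f\|_{L^1}\|f'\|_{L^2}$. Thus $B_h^2\lesssim\mu^4+T^{1/2}\mu^3B_0\lesssim\mu^4+\mu^2B_0$. We apply this first with $h=0$, then with any $h$.
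\end{proof}

By \eqref{eqz} and \eqref{Psi}, the acoustic equations can be written
\begin{equation}\label{ac}
(\dd_t\pm\dd_x)m_\pm=\dd_x\sum_kg_k^\pm+f_\pm,\qquad g_k^\pm=\mp\re(\bar Q_k^uw)+p_kQ_k^\pm,\qquad f_\pm=\mp\tfrac12\dd_x|w|^2+O(\cN^2\rho_*^3).
\end{equation}
We have $\|\rho(y_k)^{-1}g_k^\pm\|_{H^1}\lesssim\cN$. In the frame of $R_k$,
\begin{equation}\label{gk}
\Big\|\rho^{-1}\Big(g_k^\pm\pm\varphi a+\frac{p_k\varphi^2}{2|d_\pm|}\Big)\Big\|_{L^2}=o(\cN).
\end{equation}
Lemma 7 on dyadic intervals and \eqref{LD} give
\begin{equation}\label{f}
\int_T^\infty\big(\|f_\pm\|_{L^2}+\big\|\dd_x|w|^2\big\|_{L^2}\big)dt\lesssim T^{1/2}\delta^2.
\end{equation}
Define
\[
\psi_\pm(t,x)=-\sum_k\int_t^\infty g_k^\pm\big(t',x\pm(t'-t)\big)dt',\qquad\tilde m_\pm(t,x)=-\int_t^\infty f_\pm\big(t',x\pm(t'-t)\big)dt'.
\]

\begin{stat}{Lemma 8}
We have $m_\pm=\dd_x\psi_\pm+\tilde m_\pm$ and $(\dd_t\pm\dd_x)\psi_\pm=\sum_kg_k^\pm$. For $t\geqslant T$,
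\[
|\psi_\pm|+|\dd_x\psi_\pm|\leqslant\Gamma_\pm(x\mp t),\qquad|\tilde m_\pm|\leqslant\tilde\Gamma_\pm(x\mp t),
\]
where $\|\Gamma_\pm\|_{L^2}\lesssim\delta$ and $\|\tilde\Gamma_\pm\|_{L^2}\lesssim T^{1/2}\delta^2$.
\end{stat}

\begin{proof}
Since $|c_k|<1$, the integral of $\rho(y_k)^2$ along a line of speed $\pm1$ is bounded. By the Cauchy--Schwarz inequality, for $g=g_k^\pm$ or $g=\dd_xg_k^\pm$,
\[
\int\Big(\int_T^\infty|g(t',x\pm t')|\,dt'\Big)^2dx\lesssim\int_T^\infty\|\rho(y_k)^{-1}g\|_{L^2}^2\,dt'\lesssim\delta^2.
\]
The bound on $\tilde m_\pm$ follows from \eqref{f}. The decomposition is Duhamel's formula, as $\|m_\pm\|_{L^2}\to0$.
\end{proof}

These bounds control the norms both in $L_t^\infty L_x^2$ and, in the frame of each $R_k$, in $L_y^\infty L_t^2$.

\begin{stat}{Proposition 4}
We have $T^{1/2}\delta(T)\to0$ as $T\to+\infty$.
\end{stat}

\begin{proof}
By Lemma 6, it is enough to show that $T[p_k]$ and $T[q_k]$ tend to $0$. Fix $k$ and work in the variables $(t,y_k)$. Since $T[\cN]\lesssim T^{1/2}\mu\lesssim1$, any sequence $T\to+\infty$ has a subsequence along which $(T[Z_k],T[p_k],T[q_k])$ converges weakly to some $(Z,p,q)$ with $\|\rho Z\|<\infty$. By \eqref{eqZ}, the limit solves \eqref{stat} with $\lambda=0$, and $\ell(Z)=0$. In view of Lemma 4, we only need to check that its components $N_\pm$ belong to $L^2$.

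In these variables, $d_\pm\dd_y\psi_\pm=\sum_jg_j^\pm-\dd_t\psi_\pm$. Lemma 8 gives $T[\dd_t\psi_\pm]=O(T^{-1/2}\delta)$, and $T[g_j^\pm]\to0$ locally for $j\neq k$. By \eqref{gk}, the limit of $T[\dd_y\psi_\pm]$ is therefore in $L^2$.

It remains to prove that $T[\tilde m_\pm]\to0$ for bounded $y$. We have
\[
T[\tilde m_\pm](y)=-\int_T^\infty\Big(\int_{t\leqslant t'}\vartheta(t/T)\,f_\pm(t',y+\sigma_k\pm t'-d_\pm t)\,dt\Big)dt'.
\]
For each part of $f_\pm$, the inner integral is at most $CT^{1/2}$ times the $L^2$ norm of that part. So the part $O(\cN^2\rho_*^3)$ contributes $O(T^{-1/2})$, by \eqref{LD}. The part $\dd_x|w|^2$ for $t'\geqslant T^2$ also contributes $O(T^{-1/2})$, by \eqref{f} at time $T^2$. For this part and $t'\leqslant T^2$, we integrate by parts in $t$, which bounds the inner integral by $C\cN(t')^2+CT^{-1}\|w(t')\|_{L^2}^2$. The integral of this quantity over $[T,T^2]$ is $O(T^{-1}\log T)$.
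\end{proof}

From now on, the right-hand side of \eqref{f} and the norms of $\tilde\Gamma_\pm$ are $o(\delta)$.

\section{Exponential convergence}

\subsection{Control of the wave action}
Let $|D|$ be the Fourier multiplier $|\xi|$ in space. The wave action is
\[
\mathcal W(t)=\|w\|_{L^2}^2+\sum_\pm\langle\psi_\pm,|D|\psi_\pm\rangle.
\]
By Lemma 8, $0\leqslant\mathcal W(t)\lesssim\delta(t)^2$. A solitary wave may convert Schr\"odinger radiation into sound, and sound into Schr\"odinger radiation. The proof of the next lemma shows that these exchanges preserve $\mathcal W$.

\begin{stat}{Lemma 9}
We have $\displaystyle\frac1T\int_T^{2T}\mathcal W\,dt=o(\delta^2)$.
\end{stat}

\begin{proof}
Let $\vartheta_T$ be the piecewise affine function equal to $0$ outside $[T,2T^2]$ and to $1$ on $[2T,T^2]$. We shall prove that
\begin{equation}\label{act}
\int\vartheta_T^2\,\mathcal W'\,dt=o(\delta^2).
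\end{equation}
This is sufficient. Indeed $\delta(T^2)^2\leqslant\delta^2/T$, so \eqref{act} gives $T^{-2}\int_T^{2T}(t-T)\mathcal W\,dt=o(\delta^2)$, and we know that $0\leqslant\mathcal W\lesssim\delta^2$ on $[T,2T]$.

Set $S_k=\varphi(N_{k,+}+N_{k,-})+ip_k\varphi'-q_k\varphi$. From \eqref{loc}, \eqref{Psi} and Lemma 8,
\[
\tfrac12\mathcal W'=\sum_k\Big(\int\im(\bar\eta_kS_k)+\sum_\pm\int g_k^\pm|D|\psi_\pm\Big)+o(\cN^2).
\]
We treat each $k$ separately, in the variables $(t,y)=(t,y_k)$, with dual variables $(\tau,\xi)$. We multiply $Z_k$, $p_k$, $q_k$, $S_k$, $\psi_\pm$ and all the $g_j^\pm$ by $\vartheta_T$ without renaming them, and we drop the index $k$ from the first four. We write $\simeq$ for equality up to $o(\delta^2)$. Let $\Hi$ be the Hilbert transform in time, with symbol $i\sgn\tau$. It is a real antisymmetric operator.

\emph{(Schr\"odinger term.)} By \eqref{eqZ} and \eqref{LD}, $i\dd_t\eta=L\eta+S+e$ with $\|\rho e\|_{L^2(\R^2)}=o(\delta)$. Let $h=\phi^2\eta-S$, so that $\|\rho^{-1}h\|_{L^2(\R^2)}\lesssim\delta$. For $\tau>0$, the Fourier transforms in time satisfy
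\[
\hat\eta=\mathcal R_\tau(\hat h-\hat e),\qquad\mathcal R_\tau=(-\dd_y^2+\omega+\tau)^{-1}.
\]
The operator $\mathcal R_\tau$ is symmetric. Its kernel is $O(e^{-\sqrt\omega|y-y'|})$, so it is bounded on $L^2(\rho^2dy)$ uniformly in $\tau>0$. Hence
\[
\im\int\bar{\hat\eta}\,\hat S\,dy=-\im\int\bar{\hat\eta}\,\hat h\,dy=\im\int\overline{\mathcal R_\tau\hat e}\;\hat h\,dy=O\big(\|\rho\hat e\|_{L^2}\|\rho^{-1}\hat h\|_{L^2}\big).
\]
Thus the frequencies $\tau>0$ contribute $o(\delta^2)$. As $i\Hi$ has symbol $-\sgn\tau$, we obtain
\begin{equation}\label{act1}
\iint\im(\bar\eta S)\simeq\iint\im\big(\overline{i\Hi\eta}\,S\big)=-\iint\big((\varphi N-q\varphi)\Hi a+p\varphi'\Hi b\big).
\end{equation}

\emph{(Acoustic terms.)} We have $(\dd_t+d_\pm\dd_y)\psi_\pm=\sum_jg_j^\pm+e_\pm$, where $\|e_\pm\|_{L^2(\R^2)}\lesssim T^{-1/2}\delta$. Comparing symbols gives
\[
|D|\mp\Hi\dd_y=\mathcal M_\pm(\dd_t+d_\pm\dd_y),\qquad\mathcal M_\pm(\tau,\xi)=\frac{2|\xi|}{i(\tau+d_\pm\xi)}\mathbf 1_{\{d_\pm\xi\tau>0\}}.
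\]
The operator $\mathcal M_\pm$ is real, antisymmetric and bounded on $L^2(\R^2)$. So $\iint g_k^\pm\mathcal M_\pm g_k^\pm=0$ and $\iint g_k^\pm\mathcal M_\pm e_\pm\simeq0$.

Let $j\neq k$. Up to errors $o(\delta)$ in $L^2(\R^2)$, the function $g_k^\pm$ is supported in $|y|\leqslant T^{1/2}$ and $g_j^\pm$ in $|y|\gtrsim T$. For fixed $\tau$, the symbol $i\mathcal M_\pm$ is monotone in $\xi$ and uniformly bounded. Its kernel is therefore $O(|y-y'|^{-1})$ off the diagonal, uniformly in $\tau$. The truncated functions then contribute $O(T^{-1/2}\delta^2)$, and $\iint g_k^\pm\mathcal M_\pm g_j^\pm\simeq0$.

Using also Lemma 8, Proposition 4 and \eqref{gk}, we conclude that
\begin{equation}\label{act2}
\iint g_k^\pm|D|\psi_\pm\simeq\pm\iint g_k^\pm\Hi\dd_y\psi_\pm\simeq-\iint\Big(\varphi a+\frac{p\varphi^2}{2d_\pm}\Big)\Hi N_\pm.
\end{equation}

\emph{(Cancellation.)} The sum of \eqref{act1} and of the two terms \eqref{act2} is
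\[
-\iint\varphi\,(N\Hi a+a\Hi N)+\int q\,\Hi\ell_1(Z)\,dt-\frac12\int p\,\Hi\ell_2(Z)\,dt.
\]
The first integral vanishes by antisymmetry. The other two are $o(\delta^2)$ by \eqref{mod}, \eqref{eqZ} and \eqref{LD}. This proves \eqref{act}.
\end{proof}

\subsection{Control of high frequencies}
The action does not control the energy at high frequencies, so these need a separate estimate. Let $J\in\mathscr C_c^\infty(-1,1)$ be even and of integral $1$. For $\kappa\in(0,1)$, set $J_\kappa=\kappa^{-1}J(\cdot/\kappa)$ and $f^\sharp=f-J_\kappa*f$. We can write $f^\sharp=\dd_xf^\flat$, where $f^\flat$ is the convolution of $f$ with a kernel supported in $[-\kappa,\kappa]$ and of $L^1$ norm $O(\kappa)$. In particular,
\begin{equation}\label{flat}
\|w^\sharp\|_{L^2}\lesssim\kappa\|z\|,\qquad\|\rho_*w^\sharp\|_{L^2}+\|\rho_*m_\pm^\flat\|_{L^2}\lesssim\kappa\cN.
\end{equation}

\begin{stat}{Lemma 10}
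There is $C>0$ such that, for each fixed $\kappa\in(0,1)$,
\[
\sup_{t\geqslant T}\|m_\pm^\sharp\|_{L^2}^2+\frac1T\int_T^{2T}\!\!\int_{|x|\leqslant2T}|\dd_xw^\sharp|^2\leqslant C\kappa\delta^2+o(\delta^2).
\]
\end{stat}

\begin{proof}
Commuting $J_\kappa*$ with the smooth localized coefficients in \eqref{eqz} and \eqref{ac}, we get
\begin{equation}\label{sharp}
i\dd_tw^\sharp+\dd_x^2w^\sharp=(mw)^\sharp+V^um^\sharp+e,\qquad(\dd_t\pm\dd_x)m_\pm^\sharp=\mp\re(\bar V^u\dd_xw^\sharp)+f_\pm^\sharp+e_\pm,
\end{equation}
with $\|\rho_*^{-1}e\|_{L^2}+\|\rho_*^{-1}e_\pm\|_{L^2}\lesssim\kappa\cN$.

\emph{(Coupling term.)} Let $\Phi(x)$ satisfy $|\Phi|+|\Phi'|\leqslant3$. By \eqref{eqz}, $\|\rho_*\dd_tm_\pm^\flat\|_{L^2}\lesssim\cN$. Using \eqref{flat}, \eqref{sharp} and one integration by parts, we find
\[
\frac d{dt}\im\int\Phi\,m_\pm^\flat\bar V^uw^\sharp=\re\int\Phi\,m_\pm^\flat\bar V^u\dd_x^2w^\sharp+O(\kappa\cN^2)=-\int\Phi\,m_\pm^\sharp\re(\bar V^u\dd_xw^\sharp)+O(\kappa\cN^2).
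\]
The differentiated quantity is $O(\kappa\delta^2)$. By \eqref{LD}, for all $t_2\geqslant t_1\geqslant T$,
\begin{equation}\label{coup}
\Big|\int_{t_1}^{t_2}\!\!\int\Phi\,m_\pm^\sharp\re(\bar V^u\dd_xw^\sharp)\Big|\lesssim\kappa\delta^2.
\end{equation}

\emph{(Acoustic part.)} Multiply the second equation of \eqref{sharp} by $m_\pm^\sharp$ and integrate over $[t,+\infty)\times\R$. The bound on $m_\pm^\sharp$ follows from \eqref{coup} with $\Phi=1$, from \eqref{LD} and \eqref{f}, and from Proposition 4.

\emph{(Schr\"odinger part.)} Take $\Phi=\arctan(x/T)$, and let $h$ be the right-hand side of the first equation of \eqref{sharp}. By \eqref{loc},
\[
\frac d{dt}\int\Phi\,j[w^\sharp]=2\int\Phi'|\dd_xw^\sharp|^2-\frac12\int\Phi'''|w^\sharp|^2+\int\Phi'\re(\bar w^\sharp h)+2\int\Phi\re(h\,\dd_x\bar w^\sharp).
\]
Integrate over $[T,2T]$. The left-hand side gives $O(\kappa\delta^2)$, by \eqref{flat}. The second and third terms on the right give $o(\delta^2)$. In the last term, $V^um^\sharp+e$ gives $O(\kappa\delta^2)$, by \eqref{coup} and \eqref{LD}. The commutator of $\Phi$ with $J_\kappa*$ has norm $O(1/T)$ on $L^2$, so $(mw)^\sharp$ gives
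\[
2\int_T^{2T}\!\!\int\Phi\,m\re(\bar w\,\dd_xw^{\sharp\sharp})+O(\delta^3).
\]
Write $w^{\sharp\sharp}=w+\tilde J*w$, where $\tilde J=J_\kappa*J_\kappa-2J_\kappa$ is even. Let $b_l(x)=\re(w(x+l)\bar w(x))$, so that $b_{-l}(x)=b_l(x-l)$. Then
\[
2\re(\bar w\,\dd_xw^{\sharp\sharp})(x)=\dd_xb_0(x)-\int\tilde J'(l)\big(b_l(x)-b_l(x-l)\big)dl.
\]
Since $\int|l\tilde J'(l)|\,dl\lesssim1$, Lemma 7 shows that this function is $O(\delta^2)$ in $L^2([T,2T]\times\R)$. The contribution of $(mw)^\sharp$ is thus $O(T^{1/2}\delta^3)=o(\delta^2)$. To conclude, note that $\Phi'>0$, with $\Phi'\geqslant\frac1{5T}$ on $|x|\leqslant2T$.
\end{proof}

\subsection{Conclusion}
For $t\geqslant T$, Lemma 8 and Proposition 4 give
\[
\|w\|_{L^2}^2+\|J_\kappa*\dd_xw\|_{L^2}^2+\|J_\kappa*m_\pm\|_{L^2}^2\leqslant C_\kappa\mathcal W+o(\delta^2).
\]
We combine this with Lemmas 9 and 10, and let $T\to+\infty$ and then $\kappa\to0$. This gives $\frac1T\int_T^{2T}\|z\|_{(t)}^2\,dt=o(\delta^2)$. By Corollary 1 and \eqref{LD},
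\[
\int_T^{2T}|\cG'|\,dt=o\big(\delta(T)^2\big).
\]
Since $\cG\to0$ and $\delta(2^jT)^2\leqslant2^{-j}\delta(T)^2$, a dyadic summation yields $\|z(T)\|=o(\delta(T))$. Consequently,
\[
T^{1/2}\delta(T)=\sup_{t\geqslant T}t^{1/2}\big(\|z(t)\|+e^{-\theta t}\big)\leqslant o(1)\,T^{1/2}\delta(T)+T^{1/2}e^{-\theta T}.
\]
Hence $\|z(t)\|\lesssim e^{-\theta t}$. Integrating \eqref{mod} from $+\infty$, we see that the parameters of $Q_k$ and $R_k$ differ by $O(e^{-\theta t})$. So $\|U-R\|\lesssim e^{-\theta t}$, and then $\|U-U_*\|\lesssim e^{-\theta t}$ by \eqref{rate}.

We finally apply Proposition 1 with $V=U_*$, $\Psi=0$, $\mathsf e(t)=e^{-\theta t}$ and $T'=+\infty$. It gives $U=U_*$ for $t$ large, hence for all $t$. Together with section 2, this proves Theorem 1.\hfill\qedsymbol

\section*{Appendix}

\textit{Proof of Lemma 4.}

\emph{(The case $\lambda=0$.)} We may assume that everything is real. As $N_\pm\in L^2$, the last equation of \eqref{stat} integrates to $|d_\pm|N_\pm+\varphi a=-p\varphi^2/(2d_\pm)$. The first two equations show that $(\omega-\dd_y^2)a$ and $(\omega-\dd_y^2)b$ belong to $L^2$. Since $\alpha<\sqrt\omega$, it follows that $a,b\in H^2$. Pairing the equations with $b$, $a$ and $N_\pm$ gives $H(Z)=q\ell_1(Z)-\frac p2\ell_2(Z)=0$. By \eqref{coer}, $Z=0$, and then $p=q=0$.

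\emph{(Reduction for $\lambda\neq0$.)} The function $Z-(pY_1+qY_2)/(i\lambda)$ solves \eqref{stat} with $p=q=0$. If it vanishes, then $\ell_3(Z)=\ell_4(Z)=0$ gives the lemma. So we assume that $p=q=0$ and prove that $Z=0$, without using $\ell$. By the equations, $a'$, $b'$ and $N_\pm$ belong to every $H^s$.

Let $S=\varphi\,\dd_y\,\varphi^{-1}$ and $L_0=\omega-\dd_y^2$. Then $S^*S=L$, $SS^*=L_0$ and $S(\varphi N)=\varphi N'$. Set $B=Sb$ and $f=\varphi B$. Then $B'\in L^2$, and $f$ decays exponentially with all its derivatives. From \eqref{stat},
\[
i\lambda\varphi a=-f',\qquad(L_0^2-\lambda^2)B=-i\lambda\varphi N',\qquad(i\lambda+d_\pm\dd_y)(i\lambda N_\pm)=\pm f''.
\]
Let $\xi_\pm=-\lambda/d_\pm$; these two numbers are distinct and non-zero. Define
\[
\mathsf P(\xi)=(\xi^2+\omega)^2-\lambda^2,\qquad\mathsf Q(\xi)=(\xi-\xi_+)(\xi-\xi_-).
\]
Since $N_\pm\in L^2$, the Fourier transform $\hat f$ vanishes at $\xi_\pm$. So $h=\hat f/\mathsf Q$ is a real-analytic Schwartz function. The Fourier transform of $-i\lambda N'$ is $\frac2{1-c^2}\xi^4h$. Let $\cK=\hat\varphi/2\pi$, which is a positive multiple of $1/\cosh(\frac{\pi\xi}{2\sqrt\omega})$. We obtain
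\begin{equation}\label{four}
\mathsf Qh=\cK*\hat B,\qquad\mathsf P\hat B=g:=\frac2{1-c^2}\,\cK*(\xi^4h),\qquad\xi\hat B\in L^2.
\end{equation}
It is enough to prove that $h=0$, because then $B$, $a$, $N_\pm$ and $b$ vanish in turn. The system \eqref{four} has real coefficients, so we may assume that $h$ and $\hat B$ are real. Suppose that $h\neq0$.

\emph{(Counting zeros.)} Write $\mathsf S$ for the number of sign changes and $\mathsf Z$ for the number of real zeros, counted with multiplicity. Let $e\in\{0,1\}$, and let $v$ be a real tempered distribution such that $\xi^ev$ is a non-zero bounded continuous function. We claim that
\begin{equation}\label{vd}
\mathsf Z(\cK*v)\leqslant\mathsf S(\xi^ev)+e.
\end{equation}
This is the variation diminishing property of the Cauchy kernel, and we recall its proof. In the variables $t=\exp(\pi\xi/\sqrt\omega)$ and $t'=\exp(\pi\xi'/\sqrt\omega)$, we have $\cK(\xi-\xi')=C\sqrt{tt'}/(t+t')$. Let $l=\mathsf S(\xi^ev)+e$ be finite, and suppose that $\cK*v$ has zeros $t_0,\dots,t_l$, repeated according to multiplicity. By partial fractions, $v$ annihilates $\sqrt{t'}\,\Pi(t')/\prod_j(t'+t_j)$ for every polynomial $\Pi$ of degree at most $l$. Take for $\Pi$ the product of $(t'-1)^e$ and of one linear factor for each sign change of $\xi^ev$. The integrand then has constant sign, which is a contradiction.

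\emph{(Finiteness of $\mathsf S(h)$.)} Let $t_\pm$ and $t_0$ be the values of $t$ at $\xi_\pm$ and at $\xi_0=\sqrt{\max(|\lambda|-\omega,0)}$. Set
\[
\mathsf r(t)=\frac{(t+t_0)(t+1/t_0)}{(t-t_+)(t-t_-)}.
\]
As a function of $t'$, the quotient $(\mathsf r(t)-\mathsf r(-t'))/(t+t')$ is a linear combination of $1/(t'+t_+)$ and $1/(t'+t_-)$. Since $\cK*\hat B$ vanishes at $\xi_\pm$, we deduce that $\mathsf r(t)\,(\cK*\hat B)=\cK*(\mathsf r(-t)\hat B)$. Hence $v=\xi^4h$ satisfies
\[
v=\mathcal Tv:=D_1\,\cK*\big(D_2\,(\cK*v)\big),\qquad D_1=\frac{2\xi^4}{(1-c^2)\,\mathsf r(t)\,\mathsf Q},\qquad D_2=\frac{\mathsf r(-t)}{\mathsf P}.
\]
The functions $D_1$ and $D_2$ are smooth and non-negative, with $D_1\lesssim1+\xi^2$ and $D_2\lesssim(1+\xi^2)^{-2}$. So $\mathcal T$ is a Hilbert--Schmidt operator on $L^2$. By \eqref{vd}, it does not increase the number of sign changes.

Let $\mathcal P$ be the spectral projection of $\mathcal T$ for the eigenvalues of modulus at least $1$. It is real, has finite rank, and fixes $v$. By density, there is a function $v_0$, equal to a real polynomial times $e^{-\xi^2}$, such that $\mathcal Pv_0=v$. Then $\mathcal T^jv_0\to v$ in $L^2$ as $j\to\infty$. Therefore $\mathsf S(h)=\mathsf S(v)\leqslant\mathsf S(v_0)<\infty$.

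\emph{(Contradiction.)} By \eqref{vd}, the analytic function $g$ satisfies $\mathsf Z(g)\leqslant\mathsf S(h)$. Let $e=1$ if $|\lambda|=\omega$, and $e=0$ otherwise. Because $\xi\hat B\in L^2$, the distribution $\xi^e\hat B$ is the function $g/(\mathsf P/\xi^e)$, and this quotient has no real pole. It is thus bounded and analytic, with at most $\mathsf Z(g)-e$ zeros. Applying \eqref{vd} once more, we find
\[
\mathsf S(h)+2\leqslant\mathsf Z(\mathsf Qh)=\mathsf Z(\cK*\hat B)\leqslant\mathsf Z(g)\leqslant\mathsf S(h).
\]
This is impossible, since $\mathsf S(h)$ is finite.\hfill\qedsymbol

\end{document}
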